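# Mixing in a Meandering Jet: the Order of the Markovian Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much memory a Markov chain needs to describe exchange across a meandering jet. Tracers are carried by a time-periodic incompressible flow, which may be chaotic, and by coloured noise of amplitude $\sigma$. Their position is recorded once per period as north, jet or south.

We first give the exact error in the crossing rate of the Markovian approximation of any order, and then let $\sigma\to0$. If chaotic advection alone carries fluid across the jet, a bounded order reaches any prescribed accuracy. If the jet has a transport barrier, every fixed order overestimates the rate by an unbounded factor. The order needed for relative accuracy $\delta$ is then asymptotic to $\Theta^{-1}(1+\delta)/\sigma^2$, with a scaling function $\Theta$ that we identify.

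We also find the limiting distribution of the meridional mixing times. For a Lipschitz barrier, no chain with a bounded number of states reproduces it, however the states are chosen. The Bower–Samelson jet has such a barrier whenever the oscillation of its meanders is small.

Key words: meandering jet, mixing, chaotic advection, turbulent diffusion, Markov process.

## 1 Introduction

Meandering currents separate water masses with different properties, and the rate at which fluid crosses them controls how long the contrast survives. A standard setting for this problem is the kinematic jet of Bower (1991). Samelson (1992) added chaotic advection to it, and Dutkiewicz et al. (1993) added turbulent diffusion.

Cencini et al. (1999, hereafter CLVZ) reduced trajectories in this flow to sequences of visited regions and compared them with a Markov chain. In their simulations a first order chain described residence times fairly well. It failed for the meridional mixing times of the chaotic flow, and did much better when noise was present. From block entropies they estimated that the chaotic flow calls for an order of at least six or seven.

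Lacorata et al. (2003, hereafter LPV) obtained better numerical agreement with a four-state chain, in which a particle in the jet remembers the side it came from. They remarked that this should be comparable to an ordinary chain whose order is the slow time of the system, measured in periods. The same labelling is used in molecular dynamics, where it is known to give unbiased mean passage times. Suárez and Zuckerman (2014) tested truncated histories numerically, and Aristoff et al. (2026) give a perturbation formula for the error in the mean passage time.

These works do not determine the order that the jet requires. Nor do they decide whether a few well-chosen states can reproduce the whole distribution of mixing times. We answer the first question in Theorems 1–3, and the second, for a jet with a barrier, in Theorems 4 and 5. The answers depend on whether the noiseless flow has a transport barrier. Such barriers have been studied through KAM theory by Rypina et al. (2007) and, for this jet, numerically by Budyansky et al. (2009).

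Our main tool is a weak-noise limit that assumes no integrability. For steady flows with white noise, averaging over streamlines goes back to Freidlin and Wentzell (1993); see Barret and von Renesse (2014) for a treatment by Dirichlet forms. The idea that first integrals in $H^1$ govern such limits comes from Berestycki et al. (2005), Constantin et al. (2008) and Zlatoš (2010), and for time-periodic flows from Kiselev et al. (2008). First integrals also select the stationary limit of the kinetic Langevin problem in arXiv:2612.28942. Castiglione and Crisanti (1999) studied tracers with coloured noise by multiscale expansions. Here the noise is coloured and the boundary conditions act only at sampling times, so we prove the required limit in full.

Section 2 introduces the flow, and Section 3 gives the exact error of the Markovian approximation. Section 4 treats weak noise, and Section 5 discusses the results. The Appendices contain the proof of the limit and the properties of the jet that we use.

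## 2 The flow field

In the frame of the meanders, the velocity $u=(-\partial_y\phi,\partial_x\phi)$ derives from

$$
\phi=-\tanh\xi+cy,\qquad \xi=\frac{y-B\cos\kappa x}{(1+\kappa^2B^2\sin^2\kappa x)^{1/2}},\qquad B=B_0-\epsilon\sin\omega t. \tag{1}
$$

Here $x$ is taken modulo $L=2\pi/\kappa$, and $T=2\pi/\omega$ is the period. As in CLVZ, $L=7.5$, $B_0=1.2$ and $c=0.12$. A tracer obeys

$$
\dot X=u(X,t)+\sigma\eta,\qquad d\eta=-\frac{\eta}{\tau}\,dt+\sqrt{\frac2\tau}\,dW, \tag{2}
$$

where $W$ is a planar Brownian motion and $\tau>0$ is fixed.

The jet cell $J$ is the maximal annulus of regular streamlines of the steady flow $B=B_0$ around the central one. The cells $N$ and $S$ are the regions north and south of it. Each recirculation is thus merged with the adjacent far field.

We confine the particles by distant walls $y=\pm Y$, at which $\eta_2$ changes sign. Near the walls $\phi$ is cut off, smoothly and symmetrically, to $cy$. We take $Y$ so large that no noiseless trajectory starting in $J$ reaches the cut-off zone within a period. Gluing the channel to its mirror image gives a smooth flow on a torus.

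We can therefore work in the following general setting. Let $\Omega$ be a flat two-torus with normalized area $m$, divided into measurable cells $J,N,S$ of positive area. Let $u$ be smooth, $T$-periodic and divergence-free, with flow $\Phi_t$ and Poincaré map $\Phi=\Phi_T$. If $\gamma$ is the standard Gaussian law of $\eta$, then $m\otimes\gamma$ is invariant for (2), and we always start from this law. For $\sigma>0$ the sampled process is ergodic (Appendix A.2).

Put $i_n=+,0,-$ according as $X(nT)$ lies in $N,J,S$. We assume:

- **(H1)** The law of $(i_n)$ is unchanged when $+$ and $-$ are exchanged.
- **(H2)** The periodic points of $\Phi$ whose orbits lie in $J$ form a set of zero area.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2(m\otimes\gamma)$. We write $(\cdot,\cdot)_T$ and $\|\cdot\|_T$ for those of $L^2([0,T]\times\Omega,dt\,dm)$.

The slow variables are the first integrals

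$$
V=\{f\in H^1(\Omega):f\circ\Phi=f\},\qquad V_0=\{f\in V:f=0\text{ outside }J\}.
$$

Each $f\in V$ has a $T$-periodic extension $\tilde f(t)=f\circ\Phi_t^{-1}$. The derivative $D=\partial_t+u\cdot\nabla$, acting on Cartesian components, is skew-adjoint on $T$-periodic fields. We define

$$
\chi_f=(\tau^{-1}-D)^{-1}\nabla\tilde f,\qquad \mathcal E(f,g)=(\chi_f,\nabla\tilde g)_T. \tag{3}
$$

Explicitly,

$$
\chi_f(t,\Phi_tx)=\int_0^\infty e^{-t'/\tau}\,\nabla\tilde f(t+t',\Phi_{t+t'}x)\,dt',
$$

so $\mathcal E$ is a Green–Kubo integral along noiseless trajectories. This formula also shows that $f\mapsto\chi_f$ obeys the product and chain rules.

**Lemma 1.** *Let $f,g\in V$ and $\ell=\sup|\nabla u|$.*

*(a) We have $\mathcal E(f,f)=\tau^{-1}\|\chi_f\|_T^2$, and*
$$
\frac{\tau}{1+\tau^2\ell^2}\|\nabla\tilde f\|_T^2\le\mathcal E(f,f)\le\tau\|\nabla\tilde f\|_T^2 .
$$

*(b) If $\nabla f=0$ a.e. outside $J$, then $\chi_f\cdot\nabla\tilde g=\chi_g\cdot\nabla\tilde f$ a.e. In particular $\mathcal E(f,g)=\mathcal E(g,f)$.*

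A **barrier** is a function $f\in V$ equal to $1$ on $N$ and to $-1$ on $S$. It may coexist with chaotic layers and islands, on which no assumption is made beyond (H2).

**Proposition 1.** *The jet (1) satisfies (H1) and (H2) for all $\epsilon$ and all $\omega>0$. For every $\omega>0$ there is $\epsilon_0>0$ such that it has a Lipschitz barrier whenever $|\epsilon|<\epsilon_0$.*

Lemma 1 is proved in Appendix A and Proposition 1 in Appendix B.

## 3 The Markovian approximation

A crossing is completed at time $n$ if $i_n\ne0$ and the previous nonzero symbol has the opposite sign. Let $F=F(\sigma)$ be the probability of a completion at a given time. The meridional mixing time $M$ is the number of periods between successive completions. For $\sigma>0$, Kac's formula gives $\mathbb EM=1/F$.

The approximation of order $k\ge1$ is the stationary Markov chain of order $k$ whose blocks of length $k+1$ have the true probabilities. Let $F_k$ be its crossing rate. For $\sigma>0$ its mean mixing time is $1/F_k$. The **order required for accuracy $\delta$** is

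$$
k_\delta(\sigma)=\min\{k:\ |F_j/F-1|\le\delta\ \text{ for all }j\ge k\}.
$$

For $n\ge0$, let $r_n$ be the total probability of the two returning blocks $\pm\,0^n\pm$. Let $c_n$ be that of the two crossing blocks $\pm\,0^n\mp$. Set

$$
R_k=\sum_{n\ge k}r_n,\qquad C_k=\sum_{n\ge k}c_n,
$$

so that $F=C_0$.

**Theorem 1.** *For all $\sigma\ge0$ and $k\ge1$,*

$$
F_k-F=\tfrac12(R_k-C_k),\qquad |F_k-F|\le\tfrac12(R_k+C_k)\le\frac1{2(k+1)}. \tag{4}
$$

*Proof.* By Poincaré recurrence, a visit to $J$ that has a beginning also has an end. Hence $R_k+C_k$ is the probability of a nonzero symbol followed by $k$ zeros.

The chain reproduces this probability, and it reproduces $c_n$ for $n<k$. After $k$ zeros it has forgotten the side of entry, so by (H1) it leaves on either side with probability $1/2$. Thus

$$
F_k=C_0-C_k+\tfrac12(R_k+C_k). \tag{5}
$$

For $j=0,\dots,k$, the events that the last nonzero symbol occurred exactly $j$ steps ago are disjoint. Their probabilities $R_j+C_j$ decrease with $j$. Therefore $(k+1)(R_k+C_k)\le1$. ∎

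The whole error thus comes from long visits to the jet. It is half the excess of those that return over those that cross.

## 4 Analytical results

All limits below are for $\sigma\to0$. Let $P$ be the one-period transition operator of $(X,\eta)$. For $\lambda\ge0$ put

$$
z=(1+\lambda\sigma^2)^{-1}.
$$

Let $U\subset\Omega$ be measurable with $m(U^c)>0$, and let $f_0:U^c\to\{-1,0,1\}$ be measurable. With $\nu$ the first $n\ge0$ such that $X(nT)\notin U$, define

$$
g_\sigma(x,\eta)=\mathbb E_{x,\eta}\big[z^\nu f_0(X(\nu T))\big],\qquad
\mathcal C_\sigma(\lambda)=\sigma^{-2}\langle g_\sigma,(I-P)g_\sigma\rangle+\lambda\|g_\sigma\|^2 .
$$

Then $|g_\sigma|\le1$, and

$$
g_\sigma=f_0\ \text{ outside }U,\qquad (I-P)g_\sigma+\lambda\sigma^2g_\sigma=0\ \text{ on }U. \tag{6}
$$

**Proposition 2.** *If no element of $V$ equals $f_0$ outside $U$, then $\mathcal C_\sigma(\lambda)\to\infty$. Otherwise exactly one such element $f$ satisfies*

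$$
\mathcal E(f,\psi)+\lambda\langle f,\psi\rangle=0\quad\text{for all }\psi\in V\text{ vanishing outside }U. \tag{7}
$$

*In that case $\int g_\sigma\,d\gamma\to f$ weakly in $L^2$, and $\mathcal C_\sigma(\lambda)\to\mathcal E(f,f)+\lambda\|f\|^2$. If $\lambda>0$, then $g_\sigma\to f$ strongly.*

The proof is in Appendix A.3. The link with Section 3 is an exact identity. Take $U=J$, and use the superscript $-$ for $f_0=1_N-1_S$ and $+$ for $f_0=1$. By (6),

$$
z\sigma^2\mathcal C^\pm_\sigma(\lambda)=\langle f_01_{J^c},(I-zP)g_\sigma\rangle
=R_0+C_0-\sum_{n\ge0}z^{n+1}(r_n\pm c_n).
$$

Since $1-z^{n+1}=(1-z)\sum_{k=0}^nz^k$ and $(1-z)/z=\lambda\sigma^2$, this becomes

$$
\mathcal C^-_\sigma(\lambda)=\frac{2F}{z\sigma^2}+\lambda\sum_{k\ge0}z^k(R_k-C_k),\qquad
\mathcal C^+_\sigma(\lambda)=\lambda\sum_{k\ge0}z^k(R_k+C_k). \tag{8}
$$

One boundary value problem therefore contains the errors of all orders.

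### 4.1 Mixing in the absence of a barrier

**Theorem 2.** *We always have $F(\sigma)\to F(0)$. If $F(0)>0$, then $k_\delta(\sigma)$ stays bounded for each $\delta>0$. More generally, if there is no barrier, then $F/\sigma^2\to\infty$ and $\sigma^2k_\delta\to0$.*

*Proof.* By Gronwall's inequality, $P$ converges to its noiseless value on bounded Lipschitz functions. Being a contraction, it converges strongly on $L^2$. Hence each $c_n=2\langle1_N,P(1_JP)^n1_S\rangle$ converges. The uniform bound $C_k\le1/(k+1)$ then gives $F(\sigma)\to F(0)$.

By (4), $k_\delta\le1+1/(2\delta F)$, which proves the second claim. If there is no barrier, Proposition 2 and (8) give $2F/\sigma^2=\mathcal C^-_\sigma(0)\to\infty$. This proves the third. ∎

### 4.2 Mixing induced by turbulent diffusion across a barrier

Suppose now that a barrier exists. Let $h$ be the solution of (7) for $U=J$, $f_0=1_N-1_S$ and $\lambda=0$. By Lemma 1, $h$ is the barrier that minimizes $\mathcal E(f,f)$.

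The same lemma shows that $\mathcal E$ is an inner product on $V_0$ equivalent to that of $H^1$. By Rellich's theorem, the $L^2$ closure of $V_0$ has an orthonormal basis $e_j\in V_0$ such that

$$
\mathcal E(e_j,\psi)=\mu_j\langle e_j,\psi\rangle\quad(\psi\in V_0),\qquad 0<\mu_1\le\mu_2\le\cdots.
$$

Define

$$
F_*=\tfrac12\mathcal E(h,h)>0,\qquad
\Theta(s)=1+\frac1{2F_*}\sum_j\mu_j\langle h,e_j\rangle^2e^{-\mu_js}. \tag{9}
$$

**Theorem 3.** *Assume that there is a barrier. Then $\Theta$ decreases strictly from $\Theta(0)=\infty$ to $\Theta(\infty)=1$. Moreover $F/\sigma^2\to F_*$, and*

$$
\frac{F_k}{F}\to\Theta(s)\qquad\text{whenever}\quad k\sigma^2\to s\in[0,\infty]. \tag{10}
$$

*Consequently, for every $\delta>0$,*

$$
\sigma^2k_\delta(\sigma)\to\Theta^{-1}(1+\delta)\in(0,\infty). \tag{11}
$$

*Proof.* Proposition 2 and (8), with $\lambda=0$, give $F/\sigma^2\to F_*$.

*Step 1: Laplace transforms.* Put $h^-=h$, $h^+=1$ and $a_j^\pm=\langle h^\pm,e_j\rangle$. For $\lambda>0$ the solution of (7) is

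$$
f=h^\pm-\sum_j\frac{\lambda a_j^\pm}{\lambda+\mu_j}\,e_j .
$$

Testing (7) with $f-h^\pm$ and using Lemma 1(b), we obtain

$$
\mathcal E(f,f)+\lambda\|f\|^2=\mathcal E(h^\pm,h^\pm)+\lambda\langle f,h^\pm\rangle .
$$

Proposition 2 and (8) now give

$$
\sum_kz^k(R_k\pm C_k)\to\Big(\|h^\pm\|^2-\sum_j(a^\pm_j)^2\Big)+\sum_j\frac{\mu_j(a_j^\pm)^2}{\lambda+\mu_j}.
$$

The right side is the Laplace transform of an atom at $0$ plus the density $\sum_j\mu_j(a_j^\pm)^2e^{-\mu_js}$, which is continuous for $s>0$.

*Step 2: inversion.* We have $z^k=e^{-\lambda'k\sigma^2}$ with $\lambda'\to\lambda$. Taking the half sum and half difference in Step 1, we see that the positive measures $\sum_kR_k\delta_{k\sigma^2}$ and $\sum_kC_k\delta_{k\sigma^2}$ have convergent Laplace transforms. By the continuity theorem (Feller 1971, XIII.1, Theorem 2a), they converge vaguely. Their limits have continuous densities on $(0,\infty)$.

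Both $R_k$ and $C_k$ decrease with $k$. So $\sigma^{-2}R_k$ and $\sigma^{-2}C_k$ lie between their averages over short intervals on either side of $s$. It follows that

$$
\sigma^{-2}(R_k\pm C_k)\to\sum_j\mu_j(a_j^\pm)^2e^{-\mu_js}\qquad(k\sigma^2\to s\in(0,\infty)). \tag{12}
$$

With (4), this proves (10) for $0<s<\infty$. The case $s=\infty$ follows from the bound in (4).

*Step 3: divergence at $s=0$.* Suppose that $\sum_j\mu_j(a_j^-)^2<\infty$. Then $w=h-\sum_ja_j^-e_j$ is a barrier that is $L^2$-orthogonal to $V_0$.

The function $G(t)=t\min(1,|1-t^2|)$ is Lipschitz and vanishes at $\pm1$, so $G(w)\in V_0$. The equality $\langle w,G(w)\rangle=0$ forces $w\in\{-1,0,1\}$ a.e. An $H^1$ function with finitely many values is constant, whereas $w=1$ on $N$ and $w=-1$ on $S$. This contradiction shows that $\Theta(0+)=\infty$. In particular $\Theta$ is strictly decreasing.

Finally, let $k\sigma^2\to0$. Fix $s'>0$ and put $k'=\lfloor s'/\sigma^2\rfloor$. By (4) and (5), for small $\sigma$,

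$$
F_k\ge\tfrac12(R_k+C_k)\ge\tfrac12(R_{k'}+C_{k'})\ge F_{k'}-F.
$$

Hence $\liminf F_k/F\ge\Theta(s')-1$, and we let $s'\to0$. This completes (10). Since (10) holds along every sequence and $\Theta$ is strictly monotone, (11) follows. ∎

The required order is therefore a fixed fraction of the mean mixing time itself. At $k\approx s/\sigma^2$ the error $F_k-F$ is of size $1/k$. So the rate $1/k$ in Theorem 1 cannot be improved uniformly in $\sigma$.

For the steady jet these quantities reduce to one-dimensional calculations. Let $\mathcal T(\phi)$ be the period of a streamline in $J$. It is analytic and nonconstant (Appendix B), so $\Phi$ is an irrational rotation on almost every streamline. Elements of $V$ are then functions of $\phi$ on $J$. For those that are constant on $N$ and on $S$, equation (3) reads

$$
\mathcal E(f,f)=\int\mathcal D\,f'(\phi)^2\,d\phi,\qquad
\mathcal D(\phi)=\frac{T}{2YL}\oint dt\int_0^\infty e^{-t'/\tau}\,u(t+t')\cdot u(t)\,dt',
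$$

where $u(t)$ is the velocity along the streamline. Thus $F_*=2/\int\mathcal D^{-1}d\phi$, with the integral taken between the separatrices. The $\mu_j$ that enter (9) are Dirichlet eigenvalues of $-(\mathcal De')'=\mu\,\mathcal Te/(2YL)$.

### 4.3 The distribution of the meridional mixing times

Put $q=(1+h)/2$, so that $\mathcal E(q,q)=F_*/2$. Let $p_\lambda$ solve (7) for $U=S^c$ and $f_0=1$. By Proposition 2, $0\le p_\lambda\le1$.

**Theorem 4.** *Assume that there is a barrier. Then $\sigma^2M$ converges in law to a variable $M_*$ with mean $1/F_*$ and Laplace transform*

$$
\Psi(\lambda)=\mathbb Ee^{-\lambda M_*}=1-\frac{2\lambda}{F_*}\langle q,p_\lambda\rangle. \tag{13}
$$

*If there is a Lipschitz barrier $f$, and $K=\tau T\sup|\nabla\tilde f|^2$, then*

$$
\Psi(\lambda)\le\frac{\sqrt{2\lambda/F_*}}{e^{\sqrt{2\lambda/K}}-1}. \tag{14}
$$

*Proof.* Let $M^+\ge1$ be the waiting time from $0$ to the next completion. Stationarity gives $\mathbb P(M^+=n)=F\,\mathbb P(M\ge n)$, and therefore

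$$
1-\mathbb Ez^M=\frac{\lambda\sigma^2}{F}\,\mathbb Ez^{M^+}.
$$

Let $q_\sigma$ be the probability, given $(X(0),\eta(0))$, that the last nonzero symbol at times $n\le0$ is $+$. This is the backward committor of transition path theory (E and Vanden-Eijnden 2006). Let $g_\sigma$ be the function in Proposition 2 for $U=S^c$ and $f_0=1$. The Markov property and (H1) give

$$
\mathbb Ez^{M^+}=2\langle q_\sigma,g_\sigma\rangle .
$$

The reversed process $(X(-t),-\eta(-t))$ is of the form (2), with velocity $-u(x,-t)$. It has the same space $V$, and its form is the transpose of $\mathcal E$. Proposition 2 and Lemma 1(b) thus give $\int q_\sigma d\gamma\to q$ weakly. Also $g_\sigma\to p_\lambda$ strongly. Hence $\mathbb Ez^M$ converges to the right side of (13).

Testing (7) with $p_\lambda-1$ gives $\mathcal E(p_\lambda,p_\lambda)\le\lambda$. By Poincaré's inequality, $p_\lambda\to1$ as $\lambda\to0$. By (H1), $\langle q,1\rangle=1/2$. Therefore $\Psi(0+)=1$ and $-\Psi'(0+)=1/F_*$. The continuity theorem proves the first assertion.

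For (14) we use exponential weights in the manner of Agmon (1982). Write $p=p_\lambda$, and truncate $f$ so that $|f|\le1$. Set

$$
w=e^{\alpha(f+1)}-1,\qquad \alpha^2=\frac{\lambda}{2K}.
$$

The product rule and Lemma 1(b) give

$$
\mathcal E(pw,pw)=\mathcal E(p,pw^2)+(\tilde p^2\chi_w,\nabla\tilde w)_T .
$$

Since $w=0$ on $S$, the first term equals $-\lambda\|pw\|^2$ by (7). Since $|\chi_f|\le\tau\sup|\nabla\tilde f|$, the second is at most

$$
K\alpha^2\|p(w+1)\|^2\le\lambda(\|pw\|^2+1).
$$

Consequently $\mathcal E(pw,pw)\le\lambda$.

Testing (7) with $q$ gives $\mathcal E(p,q)=-\lambda\langle p,q\rangle$. So (13) can be written as

$$
\Psi(\lambda)\,\mathcal E(q,q)=\mathcal E(q,q+p).
$$

The function $q+p-1-pw/(e^{2\alpha}-1)$ vanishes on both $N$ and $S$. It lies in $V_0$, and so it is $\mathcal E$-orthogonal to $q$. By the Cauchy–Schwarz inequality,

$$
\Psi(\lambda)\,\mathcal E(q,q)=\frac{\mathcal E(q,pw)}{e^{2\alpha}-1}\le\frac{\sqrt{\lambda\,\mathcal E(q,q)}}{e^{2\alpha}-1}.
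$$

This is (14). ∎

Fast crossings are therefore extremely rare. Taking $\lambda=1/(2Ks^2)$ in $\mathbb P(M_*\le s)\le e^{\lambda s}\Psi(\lambda)$ gives

$$
\mathbb P(M_*\le s)\le\Big(2s\sqrt{KF_*}\,\sinh\frac1{2Ks}\Big)^{-1}.
$$

No small chain can imitate this behaviour. Let $\mathcal M_n$ be the class of absorption times $M'\ge1$ of Markov chains with at most $n$ transient states. The initial law and the transition matrix are arbitrary and may depend on $\sigma$. For a suitable fixed $n$, this class contains the mixing times of the LPV chain, of a chain of any fixed order, and of a hidden Markov model of any fixed size.

**Theorem 5.** *Assume that there is a Lipschitz barrier. There is a constant $A$, depending only on $F_*/K$, such that for every $n\ge1$*

$$
\liminf_{\sigma\to0}\ \inf_{M'\in\mathcal M_n}\ \sup_t\big|\mathbb P(M\le t)-\mathbb P(M'\le t)\big|\ \ge\ (An)^{-3n}. \tag{15}
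$$

*Proof.* Let $Q$ be the transition matrix among the transient states, $\pi$ the initial row vector, and $d$ the vector of absorption probabilities. Put $x=\lambda\sigma^2$ and $G=((1+x)I-Q)^{-1}$. Then

$$
H(x):=\mathbb Ez^{M'}=\pi Gd,\qquad -H'(x)=\sum_i(\pi G)_i(Gd)_i .
$$

Decomposing at the first visit to $i$ gives

$$
(\pi G)_i(Gd)_i=G_{ii}\,\mathbb E[z^{M'};\ i\text{ is visited}]\le H(x)/x,
$$

because $G_{ii}\le\sum_{j\ge1}z^j=1/x$. Hence $-H'\le nH/x$, that is, $x^nH(x)$ is nondecreasing.

Let $\Delta$ be the left side of (15). The generating functions of $M$ and $M'$ differ by at most the supremum in (15). Theorem 4 therefore implies, for $\lambda\ge F_*$,

$$
\Psi(\lambda)+\Delta\ge(F_*/\lambda)^n\big(\Psi(F_*)-\Delta\big).
$$

By Jensen's inequality, $\Psi(F_*)\ge e^{-1}$. Choose $\lambda=F_*(A_1n)^3$. The exponent in (14) is then $\sqrt{2F_*/K}\,(A_1n)^{3/2}$. So for $A_1$ large enough, $\Psi(\lambda)\le(A_1n)^{-3n}/10$ for all $n\ge1$. It follows that $\Delta\ge(A_1n)^{-3n}/8$, and $A=2A_1$ suffices. ∎

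## 5 Discussion and conclusions

The success of a Markovian description of cross-jet exchange depends on the invariant structures of the noiseless flow. When chaotic advection crosses the jet, a fixed order gives the mean mixing time to prescribed accuracy, uniformly for weak noise. When a barrier is present, the required order grows as $\sigma^{-2}$, with the constant given in (11).

By Proposition 1, the second case includes the purely diffusive model of CLVZ and all sufficiently small chaotic perturbations of it. The agreement that CLVZ found at $\sigma=0.05$ therefore cannot persist as the noise weakens. In that limit the predicted mean mixing time of any fixed order becomes a vanishing fraction of the true one.

Remembering the side of entry, as LPV do, makes the mean exact, because the crossing rate is then a two-step probability of the labelled sequence. Theorem 5 shows that neither this device nor any other with a bounded number of states recovers the distribution. An accuracy $\delta$ requires a number of states at least of order $\log(1/\delta)/\log\log(1/\delta)$.

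Theorem 1 holds at every noise level, but the other theorems are asymptotic and come with no rate in $\sigma$. We do not compute $\epsilon_0$, and we do not claim that (15) is sharp. For $\epsilon=0.3$ and $\omega=0.4$, the evidence that $F(0)>0$ remains the numerical evidence of CLVZ.

## Appendix A. The weak-noise limit

For measurable $U$, put $\Omega_U=\bigcap_{n\in\mathbb Z}\Phi^n(U)$. The gradients of first integrals are transported by an invertible linear map along each orbit. So if $f\in V$ and $\nabla f=0$ a.e. outside $U$, then $\nabla f=0$ a.e. outside $\Omega_U$. This applies whenever $f$ takes finitely many values outside $U$.

### A.1 Proof of Lemma 1

(a) Since $D$ is skew-adjoint, $\mathcal E(f,f)=\tau^{-1}\|\chi_f\|_T^2$ and $\|\chi_f\|_T\le\tau\|\nabla\tilde f\|_T$. Differentiating $D\tilde f=0$ gives $D\nabla\tilde f=-(\nabla u)^{\mathsf T}\nabla\tilde f$. As $(\nabla\tilde f,D\nabla\tilde f)_T=0$,

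$$
\|\nabla\tilde f\|_T^2=((\tau^{-1}+D)\nabla\tilde f,\chi_f)_T\le(\tau^{-2}+\ell^2)^{1/2}\|\nabla\tilde f\|_T\|\chi_f\|_T .
$$

This gives the lower bound.

(b) Suppose that $\det(\nabla f,\nabla g)\ne0$ on a set of positive area. Up to a null set, this set lies in $\Omega_J$. An $H^1$ map agrees, together with its derivative, with a $C^1$ map outside a set of arbitrarily small area (Evans and Gariepy 1992, §6.6). By the inverse function theorem, $(f,g)$ is then injective on some $E\subset\Omega_J$ of positive area.

Almost every point of $E$ returns to $E$ with the same values of $f$ and $g$, and is therefore periodic. This contradicts (H2).

Thus $\nabla\tilde g=\zeta\nabla\tilde f$ wherever $\nabla\tilde f\ne0$. The factor $\zeta$ is constant along trajectories, since both gradients are transported by the same linear map. Hence $\chi_g=\zeta\chi_f$ there, and the identity follows. On the remaining invariant set both sides vanish. ∎

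### A.2 Moment equations

For $g\in L^2(m\otimes\gamma)$, let $v(t,x,\eta)$ be the expectation of $g(X(T),\eta(T))$ given the state $(x,\eta)$ at time $t$. Then $v(T)=g$, $v(0)=Pg$, and

$$
Dv+\sigma\eta\cdot\nabla v+\tau^{-1}(\Delta_\eta-\eta\cdot\nabla_\eta)v=0 .
$$

Define

$$
v_0=\int v\,d\gamma,\qquad v_1=\frac1\sigma\int\eta\,v\,d\gamma,\qquad v_2=\frac1\sigma\int(\eta\otimes\eta-I)\,v\,d\gamma .
$$

Integrating the equation against $1$ and against $\eta$ gives

$$
Dv_0=-\sigma^2\operatorname{div}v_1,\qquad (\tau^{-1}-D)v_1=\nabla v_0+\sigma\operatorname{div}v_2 . \tag{16}
$$

The energy identity and the Gaussian Poincaré inequality give

$$
\|g\|^2-\|Pg\|^2=\frac2\tau\int_0^T\|\nabla_\eta v\|^2dt\ge\frac2\tau\int_0^T\|v-v_0\|^2dt .
$$

We also have $2\langle g,(I-P)g\rangle=\|g-Pg\|^2+\|g\|^2-\|Pg\|^2$. Writing $\mathcal Q(g)=\sigma^{-2}\langle g,(I-P)g\rangle$ and using Bessel's inequality, we obtain

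$$
\tau^{-1}\|v_1\|_T^2+\frac{\|g-Pg\|^2}{2\sigma^2}\le\mathcal Q(g),\qquad \|v_2\|_T^2\le C\,\mathcal Q(g). \tag{17}
$$

For smooth compactly supported $g$ these calculations are classical. The bounds (17) and the weak forms of (16) extend to all of $L^2$ by density, since $g\mapsto v(t)$ is a contraction.

If $Pg=g$, then $v=v_0$ and $v_1=v_2=0$. By (16), $v_0$ is constant. This proves ergodicity for $\sigma>0$.

For $\psi\in H^1(\Omega)$ put $\psi_t=\psi\circ\Phi_t^{-1}$. The first equation in (16) gives

$$
\langle\psi_t,v_0(t)\rangle-\langle\psi,v_0(0)\rangle=\sigma^2\int_0^t\langle\nabla\psi_{t'},v_1(t')\rangle\,dt' . \tag{18}
$$

In particular, for $\psi\in V$,

$$
\sigma^{-2}\langle\psi,(I-P)g\rangle=(v_1,\nabla\tilde\psi)_T . \tag{19}
$$

### A.3 Proof of Proposition 2

We apply A.2 to $g=g_\sigma$.

*Step 1: an upper bound.* Suppose that $\psi\in V$ equals $f_0$ outside $U$. By (6) and (19),

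$$
\mathcal C_\sigma(\lambda)=(v_1,\nabla\tilde\psi)_T+\lambda\langle\psi,g_\sigma\rangle . \tag{20}
$$

By (17), $\tau^{-1}\|v_1\|_T^2\le\mathcal C_\sigma(\lambda)$. Together these show that $\mathcal C_\sigma(\lambda)$ is bounded.

*Step 2: weak limits.* Conversely, take any sequence $\sigma\to0$ along which $\mathcal C_\sigma(\lambda)$ is bounded. By (17), we may pass to a subsequence such that, weakly in $L^2$,

$$
v_0(0)\to f,\qquad v_1\to b,\qquad j_\sigma:=v_1(T)-v_1(0)=\frac1\sigma\int\eta\,(g_\sigma-Pg_\sigma)\,d\gamma\to j .
$$

Moreover $\sigma v_2\to0$ and $v_0(T)-v_0(0)\to0$ strongly.

By (18), $v_0(t)\to f\circ\Phi_t^{-1}$ weakly for each $t$. Taking $t=T$ shows that $f\circ\Phi=f$ and that $f=f_0$ outside $U$. By (6), $|j_\sigma|\le C\lambda\sigma$ on $U$, so $j=0$ on $U$.

Passing to the limit in the second equation of (16), we find that for every smooth $T$-periodic vector field $\Gamma$,

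$$
(b,(\tau^{-1}+D)\Gamma)_T=-(\tilde f,\operatorname{div}\Gamma)_T+\langle j,\Gamma(0)\rangle . \tag{21}
$$

*Step 3: regularity.* Let $\Gamma_0$ be a smooth vector field on $\Omega$. Choose $\beta\in C_c^\infty(0,T)$ with integral one, and set

$$
\Gamma(t,\Phi_tx)=\beta(t)\,\nabla\Phi_t(x)\,\Gamma_0(x).
$$

Because $\Phi_t$ preserves area, $(\operatorname{div}\Gamma)(t,\Phi_tx)=\beta(t)\operatorname{div}\Gamma_0(x)$. Also $|\Gamma|+|D\Gamma|\le C|\Gamma_0(x)|$ at the point $(t,\Phi_tx)$.

Thus (21) gives $|\langle f,\operatorname{div}\Gamma_0\rangle|\le C\|\Gamma_0\|$, and so $f\in V$. This proves the first assertion of the proposition.

*Step 4: identification.* By (21), $(\tau^{-1}-D)b=\nabla\tilde f$ on $(0,T)\times\Omega$. Along trajectories this is an ordinary differential equation with $L^2$ data. So $b$ has $L^2$ traces at $t=0$ and $t=T$, and (21) gives $b(T)-b(0)=j$.

Let $b_U$ be $b$ multiplied by the indicator of the trajectories starting in $\Omega_U$. Since $j=0$ on $U$, the field $b_U$ is $T$-periodic. Since $\nabla f=0$ outside $\Omega_U$, it satisfies $(\tau^{-1}-D)b_U=\nabla\tilde f$. Therefore $b_U=\chi_f$.

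It follows that $(b,\nabla\tilde\psi)_T=\mathcal E(f,\psi)$ for every $\psi\in V$ whose gradient vanishes outside $U$. For $\psi$ vanishing outside $U$, equations (6) and (19) give

$$
(v_1,\nabla\tilde\psi)_T+\lambda\langle g_\sigma,\psi\rangle=0,
$$

and the limit of this is (7). The solution of (7) is unique by Lemma 1(a), since $m(U^c)>0$. Hence the whole family converges. Taking $\psi=f$ in (20) gives

$$
\mathcal C_\sigma(\lambda)\to\mathcal E(f,f)+\lambda\|f\|^2 .
$$

*Step 5: strong convergence.* By (17) and weak lower semicontinuity,

$$
\liminf\mathcal Q(g_\sigma)\ge\tau^{-1}\|b\|_T^2\ge\tau^{-1}\|\chi_f\|_T^2=\mathcal E(f,f).
$$

If $\lambda>0$, this and Step 4 imply $\limsup\|g_\sigma\|\le\|f\|$. Since $\langle g_\sigma,f\rangle\to\|f\|^2$, we conclude that $g_\sigma\to f$. ∎

## Appendix B. Some properties of the meandering jet

We prove Proposition 1.

*The jet cell.* Take $B=B_0$. The denominator of $\xi$ lies between $1$ and $1.42$. In the strip $|\xi|\le1$ the zonal velocity therefore exceeds $0.41/1.42-0.12>0$. On the edges of this strip, $c|y|<0.32<\tanh1$, so $\phi$ has opposite signs on the two edges. Thus the strip contains a regular eastward streamline $\phi=0$ that winds around the cylinder, and $J$ is well defined.

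The part of $J$ north of this streamline has $\phi<0$, and hence $y<1/c$. By symmetry $J$ is bounded. Its boundary contains a rest point, since otherwise the annulus could be enlarged. The period $\mathcal T$ is consequently unbounded. It is also analytic, so $\mathcal T'\ne0$ on some closed subannulus of $J$.

*The hypotheses.* The map $(x,y)\mapsto(x+L/2,-y)$ changes the sign of $\phi$. It preserves the law of (2), with $\eta_2$ reversed, and exchanges $N$ and $S$. This gives (H1).

Orbits that stay in $J$ do not feel the cut-off, so for (H2) we may use the analytic map $\Phi$ on the infinite cylinder. The fixed points of $\Phi^n$ have zero area unless $\Phi^n$ is the identity. In that case the zonal displacement over time $nT$ would be constant. But $\dot x>-c$ everywhere, so this displacement exceeds $-cnT$, and it tends to $-cnT$ as $y\to\infty$. This contradiction proves (H2).

*The barrier.* We use the KAM theorem with smooth dependence on the action, due to Pöschel (1982) and given for maps by Shang (2000):

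> Let an analytic exact area-preserving map of an annulus be sufficiently close, on a fixed complex neighbourhood, to $(\vartheta,I)\mapsto(\vartheta+\varpi(I),I)$ with $\varpi'\neq0$. Then there are a compact set $\Sigma$ of positive length and a $C^1$ embedding $\Xi$ of a smaller annulus, close to the inclusion, such that every curve $\Xi(\{I=I_0\})$ with $I_0\in\Sigma$ is invariant.

The map $\Phi$ is exact, since $\phi$ is single-valued, and it depends analytically on $\epsilon$. In action-angle variables on the subannulus found above, the theorem applies for small $|\epsilon|$.

Let $I$ increase northward, and define

$$
f(\Xi(\vartheta,I))=-1+2\,\frac{|\Sigma\cap(-\infty,I]|}{|\Sigma|}.
$$

Extend $f$ by $1$ to the north and by $-1$ to the south. This function is Lipschitz. It is constant on each invariant curve of the family and on each component of the complement of their union.

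These components are invariant, because $\Phi$ is a homeomorphism of the channel that preserves each curve and each wall. Hence $f\circ\Phi=f$, and the even extension of $f$ to the torus is a Lipschitz barrier. ∎
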